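\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\bp}{\mathbf p}
\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bT}{\mathbf T}
\newcommand{\bzero}{\mathbf 0}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\btheta}{\boldsymbol\theta}
\newcommand{\cD}{\mathcal D}
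\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fS}{\mathfrak S}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The convergence Gallagher theorem on manifolds]
{A Short Proof of the Convergence Gallagher Theorem on Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J83; 11J13; 11K60}
\keywords{Multiplicative Diophantine approximation on manifolds,
band-limited majorants, quantitative non-divergence}

\begin{abstract}
We give a short proof that non-degenerate manifolds, and affine subspaces
subject to a generic Diophantine condition, obey the convergence half of
Gallagher's theorem. These results are due to Chow, Srivastava, Technau and
Yu, and in the non-degenerate case independently to Beresnevich, Datta and
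Yang. We treat both cases with one estimate for affine maps, in whose proof
all non-zero frequencies contribute exactly zero. No rational points are
counted, and no oscillatory integrals are estimated. The argument needs only
the smoothness inherent in non-degeneracy, and it permits an arbitrary
inhomogeneous shift.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Introduction}

\subsubsection{Multiplicative approximation}

Fix $n\in\N$, and let $\|x\|$ be the distance from $x\in\R$ to the nearest
integer. Given $\psi:\N\to[0,1)$ and $\btheta\in\R^n$, let
$\cW_n^\times(\psi,\btheta)$ be the set of $\by\in\R^n$ for which
\[
\|qy_1-\theta_1\|\cdots\|qy_n-\theta_n\|<\psi(q)
\]
has infinitely many solutions $q\in\N$. When $\btheta=\bzero$, Dirichlet's
theorem shows that every $\by$ can be approximated at the rate $1/q$. The
rate for a typical $\by$ was found by Gallagher \cite{Gal}: for
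non-increasing $\psi$, the set $\cW_n^\times(\psi,\bzero)$ is null if
\begin{equation}\label{series}
\sum_{q=1}^\infty\psi(q)(\log q)^{n-1}<\infty,
\end{equation}
and has full measure otherwise.

\subsubsection{Approximation on manifolds}

The convergence half of this theorem is easy in $\R^n$, but not when $\by$ is
confined to a submanifold. Kleinbock and Margulis \cite{KM} proved it on
non-degenerate manifolds for the rates $q^{-1-\eps}$, confirming conjectures
of Baker and Sprind\v zuk, and Kleinbock \cite{Kle} studied the same rates on
affine subspaces. The problem for general $\psi$ was raised by Beresnevich
and Velani \cite{BV}, and planar curves were handled by Badziahin and
Levesley \cite{BL}. For planar lines see Huang \cite{Hua}, and for
hypersurfaces see Chow and Yu \cite{CY}.

Two general solutions appeared in February 2026. Chow, Srivastava, Technau
and Yu \cite{CSTY} used harmonic analysis to treat smooth non-degenerate
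manifolds and, by a separate argument, a large class of affine subspaces.
Beresnevich, Datta and Yang \cite{BDY} used the geometry of numbers to treat
all non-degenerate manifolds. Since then, Zhao \cite{Zha} has revisited the
reduction from manifolds to curves, and Datta and Jana \cite{DJ} have
obtained the divergence half for non-degenerate $C^3$ planar curves. Our
purpose is to prove both convergence theorems of \cite{CSTY} by one brief
argument.

\subsection{Main results}

\begin{definition}
Following \cite{CSTY}, we call a Borel measure $\mu$ on $\R^n$
\emph{convergent Gallagher} if $\mu(\cW_n^\times(\psi,\bzero))=0$ for every
non-increasing $\psi:\N\to[0,1)$ satisfying \eqref{series}.
\end{definition}

\begin{definition}
Let $U\subseteq\R^d$ be open, and let $l\ge2$ be an integer. A map
$\bff:U\to\R^n$ is \emph{$l$-non-degenerate} at $\bx\in U$ if it is $C^l$
near $\bx$ and its partial derivatives at $\bx$ of orders $1,\dots,l$ span
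$\R^n$. It is \emph{non-degenerate} at $\bx$ if this holds for some $l$. A
manifold is \emph{non-degenerate} if its local parametrisations are
non-degenerate almost everywhere.
\end{definition}

Nothing is lost by taking $l\ge2$. First derivatives cannot span $\R^n$ when
$d<n$, and for a smooth map one may always increase $l$.

\begin{theorem}\label{curved}
Let $U\subseteq\R^d$ be open, let $\bff:U\to\R^n$, and let $\btheta\in\R^n$.
Suppose that $\psi:\N\to[0,1)$ is non-increasing and satisfies
\eqref{series}. Then $\bff(\bx)\notin\cW_n^\times(\psi,\btheta)$ for almost
every $\bx$ at which $\bff$ is non-degenerate. In particular, the induced
Lebesgue measure on any non-degenerate manifold is convergent Gallagher.
\end{theorem}

The second theorem involves Hypothesis D of \cite{CSTY}, which we recall in
Definition~\ref{hypD}.

\begin{theorem}\label{flat}
Let $\cL\subset\R^n$ be an affine subspace of dimension $d\in[1,n-1]$ for
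which Hypothesis D holds, and let $\psi$ and $\btheta$ be as in
Theorem~\ref{curved}. Then almost no point of $\cL$ lies in
$\cW_n^\times(\psi,\btheta)$. In particular, Lebesgue measure on $\cL$ is
convergent Gallagher.
\end{theorem}

\begin{rem}
Taking $\btheta=\bzero$ gives \cite[Theorems 1.5 and 1.7]{CSTY}, the first of
them under the weaker smoothness assumption of \cite[Theorem 1.2]{BDY}.
Allowing a shift costs nothing in our proof.
\end{rem}

\subsection{Further remarks and open problems}

The proof of Theorem~\ref{flat} uses only textbook analysis. The proof of
Theorem~\ref{curved} has one further input, the non-divergence estimate for
linear forms published by Bernik, Kleinbock and Margulis \cite{BKM} in 2001.
Both \cite{CSTY} and \cite{BDY} rely on the same estimate. An input of this
kind is to be expected, since Theorem~\ref{curved} contains the main theorem
of \cite{KM}.

We use non-degeneracy only to obtain the bound \eqref{bad} below, and the
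rest of the argument applies to any $C^2$ map. It is conjectured in
\cite{CSTY} that the convergent Gallagher property passes from a subspace
satisfying Hypothesis D to its relatively non-degenerate submanifolds. This
would follow from \eqref{bad} for such submanifolds, which we do not prove
here.

\subsection{Organisation}

In \S\ref{outline} we explain the idea and its relation to earlier work. Two
lemmas common to both theorems occupy \S\ref{lemmas}. Theorem~\ref{flat} is
deduced in \S\ref{secflat}, and Theorem~\ref{curved} in \S\ref{seccurved}.
These last two sections are independent of each other.

\subsection{Notation}

We write $X\ll Y$ or $X=O(Y)$ to mean that $|X|\le CY$ for some constant $C$.
Such constants may depend on the dimensions, on $\psi$, and on the map and
ball under consideration, but never on the parameters $t$, $Q$ and $\bT$
below. The same applies to the threshold implicit in the phrase `for large
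$t$'. Vectors are set in bold, $|\cdot|$ is the supremum norm, and
$\lambda_d$ is Lebesgue measure on $\R^d$. The letter $q$ always denotes an
integer. We put $e(x)=e^{2\pi ix}$ and
$\widehat w(\xi)=\int_\R w(x)e(-x\xi)\,\mathrm dx$.

The shift $\btheta$ is fixed throughout. For $\bT\in(0,\infty)^n$, we write
\[
\bT^\times=T_1\cdots T_n,\qquad
\cR(\bT)=\{\bz\in\R^n:\|z_i-\theta_i\|\le1/T_i\text{ for }1\le i\le n\}.
\]

\section{Outline of the proofs}\label{outline}

\subsection{A high-level overview}

After the usual dyadic decomposition, we must bound the measure of the set of
$\bx$ such that $q\bff(\bx)\in\cR(\bT)$ for some $q\in[Q,2Q]$. The expected
bound is $O(Q/\bT^\times)$.

Consider an affine map $\bs\mapsto\by+M\bs$ on the cube $|\bs|\le r$. The
point $q(\by+M\bs)$ involves the product of $q$ and $\bs$, but the
substitution $\bu=q\bs$ turns it into $q\by+M\bu$, which is linear in
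$(q,\bu)$. As only an upper bound is sought, we may enlarge the range of
$(q,\bu)$ to a box and replace each cut-off by a majorant with compactly
supported Fourier transform. The sum over $q$ and the integral over $\bu$
then separate. A frequency $\bv\in\Z^n$ contributes nothing at all unless
\[
\|\bv\cdot\by\|<\frac1Q,\qquad|M^\top\bv|<\frac1{Qr},\qquad
|v_i|<T_i\quad(1\le i\le n).
\]
If only $\bv=\bzero$ solves this system, then the expected bound follows.

In the flat case, Hypothesis D excludes non-zero solutions. In the curved
case, we replace $\bff$ by its linear Taylor polynomial on cubes of side
$r=Q^{-1-1/(2n)}$. The system, with $\by=\bff(\bx)$ and $M$ the Jacobian
matrix at $\bx$, is then exactly the one studied in \cite{BKM}.

\subsection{Relation to earlier work}

The plan of linearising, and of using \cite{BKM} to discard an exceptional
part of the manifold, is due to Beresnevich and Yang \cite{BY}. Schindler,
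Srivastava and Technau \cite{SST} showed that the remaining part is amenable
to Fourier analysis. Band-limited majorants are classical
\cite[Chapter 1]{Mon}. They were combined with linearisation in \cite{BVVZ},
and related tools were applied to affine subspaces in \cite{HL,Hua}. Fourier
series are used to estimate the relevant measures directly in \cite{CY}. Our
contribution is Lemma~\ref{hit}, which can be viewed as a transference
inequality for measure, and the observation that it replaces the counting
arguments in both known proofs.

Those proofs count rational points near the manifold, and then multiply by
the measure attached to each point. To do so, they adapt the coordinates to
the ordering of the sides of the rectangle. In \cite{CSTY}, the manifold is
fibred into curves, the curves are reparametrised, and rectangles with a long
side are removed by an induction on $n$ starting from \cite{BL}. The count
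then requires a smooth cut-off to the exceptional set and repeated
integration by parts. The flat case has its own proof, based on a gap
principle. In \cite{BDY}, the result comes from a weighted theory, which is
built on successive minima and dual lattices, first for Monge
parametrisations and then in general. Very thin rectangles are dealt with
separately there.

Lemma~\ref{hit} holds for every matrix $M$ and every shape of rectangle, with
a constant depending only on $n$ and $d$. This is why none of these steps is
needed below.

\section{Two lemmas}\label{lemmas}

\subsection{Reduction to rectangles}

For $t\in\N$, put $Q=2^t$. We call $\bT\in[1,\infty)^n$ \emph{admissible} if
\begin{equation}\label{adm}
Q\le\bT^\times\le t^{n+1}Q.
\end{equation}
Given a ball $\fB\subset\R^d$ and a continuous map $\bff:\fB\to\R^n$, let
\[
\cE(Q,\bT)=\{\bx\in\fB:q\bff(\bx)\in\cR(\bT)\text{ for some }q\in[Q,2Q]\}.
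\]
The following reduction is standard.

\begin{lemma}\label{reduction}
Suppose that, for some $\alpha>0$, we have
\begin{equation}\label{goal}
\lambda_d(\cE(Q,\bT))\ll\frac Q{\bT^\times}+Q^{-\alpha}
\end{equation}
for all large $t$ and all admissible $\bT$. If $\psi$ is non-increasing and
satisfies \eqref{series}, then $\bff(\bx)\notin\cW_n^\times(\psi,\btheta)$
for almost every $\bx\in\fB$.
\end{lemma}

\begin{proof}
Define the integer $m=m(t)$ by
\[
2^{-m-1}<2^n\psi(Q)+\frac1{t^{n+1}Q}\le2^{-m}.
\]
Cauchy condensation of \eqref{series} gives
\begin{equation}\label{condensed}
\sum_{t\ge1}t^{n-1}2^{t-m(t)}<\infty.
\end{equation}
Hence $Q\le2^m\le t^{n+1}Q$ for large $t$. For such $t$, the set
\[
\cD(t)=\{(2^{k_1},\dots,2^{k_n}):k_i\in\Z_{\ge0},\ k_1+\dots+k_n=m\}
\]
consists of $O(t^{n-1})$ vectors, all of them admissible.

Suppose that $q\in[Q,2Q]$, and that the numbers
$\delta_i=\|qf_i(\bx)-\theta_i\|$ have product less than $\psi(q)$. Let $k_i$
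be the largest integer in $[0,m]$ with $\delta_i\le2^{-k_i}$. If
$k_1+\dots+k_n<m$, then $\delta_i>2^{-k_i-1}$ for every $i$, and we reach the
contradiction
\[
\delta_1\cdots\delta_n>2^{-m-n}\ge\psi(Q)\ge\psi(q).
\]
Thus $k_1+\dots+k_n\ge m$. Lowering the $k_i$ until their sum is $m$, we find
that $\bx\in\cE(Q,\bT)$ for some $\bT\in\cD(t)$.

Consequently, if $\bff(\bx)\in\cW_n^\times(\psi,\btheta)$, then $\bx$ lies in
$\bigcup_{\bT\in\cD(t)}\cE(2^t,\bT)$ for infinitely many $t$. By
\eqref{goal}, this union has measure
$O(t^{n-1}(2^{t-m(t)}+2^{-\alpha t}))$. This is summable by
\eqref{condensed}, and the Borel--Cantelli lemma completes the proof.
\end{proof}

\subsection{Target-hitting estimate for affine maps}

\begin{definition}\label{resonant}
Let $\by\in\R^n$ and $M\in\R^{n\times d}$. The pair $(\by,M)$ is
\emph{$(\Delta,K,\bT)$-resonant} if some $\bv\in\Z^n\setminus\{\bzero\}$
satisfies
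\[
\|\bv\cdot\by\|<\Delta,\qquad|M^\top\bv|<K,\qquad
|v_i|<T_i\quad(1\le i\le n).
\]
\end{definition}

\begin{lemma}\label{hit}
Let $Q\ge1$, $r>0$ and $\bT\in[1,\infty)^n$. Suppose that $(\by,M)$ is not
$(Q^{-1},(Qr)^{-1},\bT)$-resonant. Then the set
\[
\cF=\{\bs\in[-r,r]^d:q(\by+M\bs)\in\cR(\bT/2)\text{ for some }q\in[Q,2Q]\}
\]
satisfies $\lambda_d(\cF)\ll r^dQ/\bT^\times$, where the implied constant
depends only on $n$ and $d$.
\end{lemma}

\begin{proof}
Fix a Schwartz function $w\ge0$ on $\R$ such that $w\ge1$ on $[-2,2]$ and
$\widehat w$ is supported in $(-1,1)$. For instance, take a large multiple of
$(\widehat\varphi)^2$, where $\varphi\ge0$ is a non-zero, even, smooth
function supported in $(-1/8,1/8)$. The function
\[
P(\bz)=\prod_{i\le n}\,\sum_{p\in\Z}w(T_i(z_i-\theta_i+p))
\]
is non-negative, and is at least $1$ on $\cR(\bT/2)$. By Poisson summation,
it is a trigonometric polynomial:
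\[
P(\bz)=\sum_{\bv\in\Z^n}c_\bv\,e(\bv\cdot\bz),\qquad
c_\bv=\frac{e(-\bv\cdot\btheta)}{\bT^\times}\prod_{i\le n}\widehat w(v_i/T_i).
\]
Substituting $\bu=q\bs$, and then using positivity, we obtain
\begin{align*}
\lambda_d(\cF)
&\le\sum_{Q\le q\le2Q}q^{-d}\int_{|\bu|\le qr}P(q\by+M\bu)\,\mathrm d\bu\\
&\le Q^{-d}\sum_{q\in\Z}w\Big(\frac qQ\Big)
\int_{\R^d}P(q\by+M\bu)\prod_{j\le d}w\Big(\frac{u_j}{Qr}\Big)\,\mathrm d\bu
=Q^{-d}\sum_{\bv\in\Z^n}c_\bv S_\bv I_\bv.
\end{align*}
Here, by Poisson summation again,
\[
S_\bv=\sum_{q\in\Z}w\Big(\frac qQ\Big)e(q\,\bv\cdot\by)
=Q\sum_{p\in\Z}\widehat w(Q(p-\bv\cdot\by)),
\]
while
\[
I_\bv=\int_{\R^d}e(\bv\cdot M\bu)\prod_{j\le d}w\Big(\frac{u_j}{Qr}\Big)
\,\mathrm d\bu
=(Qr)^d\prod_{j\le d}\widehat w(-Qr(M^\top\bv)_j).
\]
In view of the support of $\widehat w$, we have $S_\bv=0$ unless
$\|\bv\cdot\by\|<Q^{-1}$. Likewise $I_\bv=0$ unless
$|M^\top\bv|<(Qr)^{-1}$, and $c_\bv=0$ unless $|v_i|<T_i$ for all $i$. Since
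$(\by,M)$ is not resonant, only the term $\bv=\bzero$ remains. Therefore
\[
\lambda_d(\cF)\le Q^{-d}c_\bzero S_\bzero I_\bzero
=\widehat w(0)^{n+1+d}\,\frac{r^dQ}{\bT^\times}.\qedhere
\]
\end{proof}

\section{The flat setting}\label{secflat}

\subsection{Diophantine hypothesis}

For an integer vector $\bv$, put $H(\bv)=\prod_i\max\{1,|v_i|\}$. The
following combines \cite[Definitions 3.1 and 3.2]{CSTY}.

\begin{definition}\label{hypD}
Let $\cL\subset\R^n$ be a $d$-dimensional affine subspace which, for each
ordering of the coordinates, can be written as a graph
\begin{equation}\label{graph}
\cL=\{(\bs,\,\bb+s_1\ba^{(1)}+\dots+s_d\ba^{(d)}):\bs\in\R^d\}
\end{equation}
with $\bb,\ba^{(1)},\dots,\ba^{(d)}\in\R^{n-d}$. Then $\cL$ satisfies
\emph{Hypothesis D} if there are constants $c>0$ and
$\gamma\in[\frac{n-d}n,1)$ such that
\[
\max\{\|\bxi\cdot\ba^{(1)}\|,\dots,\|\bxi\cdot\ba^{(d)}\|,\|\bxi\cdot\bb\|\}
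\ge cX^{-\gamma(1+d\sigma)}
\]
for every ordering, every $\sigma\in[\frac1{n-d},1]$, every $X\ge1$, and
every non-zero $\bxi\in\Z^{n-d}$ with $|\bxi|\le X^\sigma$ and
$H(\bxi)\le X$.
\end{definition}

We need only the following consequence, in which no coordinates are singled
out.

\begin{lemma}\label{dual}
If $\cL=\{\by+M\bs:\bs\in\R^d\}$ satisfies Hypothesis D, then
\begin{equation}\label{dualbound}
\max\{\|\bv\cdot\by\|,\,|M^\top\bv|\}\gg H(\bv)^{-\gamma}
\qquad(\bv\in\Z^n\setminus\{\bzero\}).
\end{equation}
\end{lemma}

\begin{proof}
Denote the left-hand side by $\eps$. As there are only finitely many
orderings, we may assume that $|v_1|\ge\dots\ge|v_n|$. Write
$\bv=(\bp,\bxi)\in\Z^d\times\Z^{n-d}$, and write $\cL$ in the form
\eqref{graph}. With $\be_1,\dots,\be_d$ the standard basis of $\R^d$, the
vectors $(\bzero,\bb)-\by$ and $(\be_j,\ba^{(j)})$ are fixed linear
combinations of the columns of $M$. Taking inner products with $\bv$ gives
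\[
\|\bxi\cdot\bb\|\ll\eps,\qquad
|p_j+\bxi\cdot\ba^{(j)}|\ll\eps\quad(1\le j\le d).
\]
If $\bxi=\bzero$, then some $p_j$ is non-zero, and so $\eps\gg1$. Otherwise,
put $X=H(\bxi)$. Since $|\bxi|\le X\le|\bxi|^{n-d}$, we have
$|\bxi|=X^\sigma$ for some $\sigma\in[\frac1{n-d},1]$. Hypothesis D now
yields
\[
\eps\gg X^{-\gamma(1+d\sigma)}=(|\bxi|^dH(\bxi))^{-\gamma}\ge H(\bv)^{-\gamma},
\]
the last inequality holding because $|p_j|\ge|\bxi|$ for all $j$.
\end{proof}

\subsection{Proof of Theorem \ref{flat}}

Parametrise $\cL$ by $\bff(\bs)=\by+M\bs$. Fix $r\ge1$, and let
$\fB=[-r,r]^d$. Let $\bT$ be admissible. If $(\by,M)$ is
$(Q^{-1},(Qr)^{-1},\bT)$-resonant, then the vector $\bv$ in
Definition~\ref{resonant} has $H(\bv)\le\bT^\times\le t^{n+1}Q$, so
\eqref{dualbound} gives
\[
Q^{-1}\gg(t^{n+1}Q)^{-\gamma}.
\]
As $\gamma<1$, this is false for large $t$. Lemma~\ref{hit} therefore
applies, and since $\cR(\bT)\subseteq\cR(\bT/2)$ it gives \eqref{goal}. The
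theorem follows from Lemma~\ref{reduction}, because $r$ was arbitrary. \qed

\section{The curved setting}\label{seccurved}

\subsection{Quantitative non-divergence}

Let $D\bff(\bx)\in\R^{n\times d}$ be the Jacobian matrix of $\bff$ at $\bx$,
so that $D\bff(\bx)^\top\bv$ is the gradient of $\bv\cdot\bff$ at $\bx$. In
the language of Definition~\ref{resonant}, \cite[Theorem 1.4]{BKM} reads as
follows.

\begin{theorem}[Bernik--Kleinbock--Margulis]\label{BKMthm}
Let $\bff$ be $l$-non-degenerate at $\bx_0$, and let $\fB$ be a sufficiently
small ball centred at $\bx_0$. Let $\Delta\in(0,1]$, $K>0$ and
$\bT\in[1,\infty)^n$ be such that
\[
\kappa:=\frac{\Delta K\,\bT^\times}{\max_iT_i}\le1.
\]
Then the set
\[
\fS(\Delta,K,\bT)=\{\bx\in\fB:(\bff(\bx),D\bff(\bx))
\text{ is $(\Delta,K,\bT)$-resonant}\}
\]
satisfies
\[
\lambda_d(\fS(\Delta,K,\bT))\ll
\max\big\{\Delta,\kappa^{\frac1{n+1}}\big\}^{\frac1{d(2l-1)}},
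\]
where the implied constant is independent of $\Delta$, $K$ and $\bT$.
\end{theorem}

\subsection{Proof of Theorem \ref{curved}}

Let $\bff$ be $l$-non-degenerate at $\bx_0$. Choose an open ball $\fB$
centred at $\bx_0$, so small that Theorem~\ref{BKMthm} applies and that
$\bff$ is $C^2$ with bounded second derivatives on $\fB$. Countably many such
balls cover the points at which $\bff$ is non-degenerate. By
Lemma~\ref{reduction}, it thus suffices to prove \eqref{goal} for $\fB$.

Let $t$ be large, let $\bT$ be admissible, and put
\[
r=Q^{-1-\frac1{2n}},\qquad\fS=\fS(Q^{-1},(Qr)^{-1},\bT).
\]
By \eqref{adm}, we have
\begin{equation}\label{sides}
Q^{1/n}\le\max_iT_i\le\bT^\times\le t^{n+1}Q.
\end{equation}
The quantity $\kappa$ in Theorem~\ref{BKMthm} therefore satisfies
\[
\kappa\le\frac{Q^{-1}\cdot Q^{1/(2n)}\cdot t^{n+1}Q}{Q^{1/n}}
=t^{n+1}Q^{-\frac1{2n}}\le Q^{-\frac1{3n}}.
\]
Hence, with $\alpha=1/(3n(n+1)d(2l-1))$,
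\begin{equation}\label{bad}
\lambda_d(\fS)\ll Q^{-\alpha}.
\end{equation}

Cover $\fB\setminus\fS$ by $O(r^{-d})$ axis-parallel cubes of side $r$, each
of which meets $\fB\setminus\fS$. Let $J$ be one of them. Choose a point
$\bx_J\in J\cap(\fB\setminus\fS)$, and put
\[
\by=\bff(\bx_J),\qquad M=D\bff(\bx_J).
\]
Since $\bx_J\notin\fS$, Lemma~\ref{hit} applies to $(\by,M)$. Let $\cF$ be
the set defined there.

Suppose that $\bx_J+\bs\in J\cap\cE(Q,\bT)$. Then $|\bs|\le r$, and
$q\bff(\bx_J+\bs)\in\cR(\bT)$ for some $q\in[Q,2Q]$. By Taylor's theorem,
\[
|q\bff(\bx_J+\bs)-q(\by+M\bs)|\ll Qr^2=Q^{-1-1/n}.
\]
As $t$ is large, it follows from \eqref{sides} that the left-hand side is at
most $1/T_i$ for every $i$. Thus $q(\by+M\bs)\in\cR(\bT/2)$, and so
$\bs\in\cF$. This shows that
\[
\lambda_d(J\cap\cE(Q,\bT))\le\lambda_d(\cF)\ll\frac{r^dQ}{\bT^\times}.
\]
Summing over the $O(r^{-d})$ cubes and adding \eqref{bad}, we obtain
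\eqref{goal}. This proves the first assertion of the theorem. The second
follows, since in each chart the induced Lebesgue measure on a manifold is
absolutely continuous with respect to $\lambda_d$. \qed

\end{document}
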